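\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\begin{document}

\begin{center}
\Large \bf On the growth of the multiplicity of a solution \\
in a given codimension
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{quote}
\small We give a short proof of Pukhlikov's bound
$\sqrt{M}\exp[\omega\sqrt{M}]$ for the multiplicity of a common zero
of $M$ polynomials in $M$ variables, when the tuple of polynomials
is generic in a subvariety of codimension at most $M$. The proof
consists of two dimension counts. It also gives the exact
exponential rate: the maximal multiplicity is
$2^{(1+o(1))\sqrt{M}}$.

Bibliography: 8 titles.
\end{quote}
\vspace{0.5cm}

{\bf Introduction}\vspace{0.5cm}

Fix $d\geq 2$ and consider tuples $f=(f_1,\dots,f_M)$ of polynomials
of degree at most $d$ that vanish at the origin $o\in{\mathbb C}^M$.
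The multiplicity of the solution $o$ of the system $f=0$ is
$$
\mu(f)=\dim{\cal O}_{o,{\mathbb C}^M}/(f_1,\dots,f_M).
$$
Let $\xi(M,a)$ be the largest value that $\mu$ takes at a generic
point of an irreducible subvariety of codimension at most $a$ in the
space of tuples, and put $\xi(M)=\xi(M,M)$. Estimates for these
numbers are needed in the theory of birational rigidity [2,3]. An
example in [2, \S3] shows that $\xi(M)$ grows at least like
$2^{\sqrt{M}}$. The main result of Pukhlikov's paper [1]
(Proposition 2.1 there) states that for all sufficiently large $M$
\begin{equation}\label{main}
\xi(M)\leq\sqrt{M}\,e^{\omega\sqrt{M}},\qquad
\omega=\max_{s\geq 1}\Big[2s\ln s-\Big(s-\frac1s\Big)\ln(s^2-1)\Big].
\end{equation}
Numerically, $\omega\approx 1.125$. We prove that for all $d\geq 2$
and $a\leq M$
\begin{equation}\label{new}
\xi(M,a)\leq 2^{\sqrt{a}}\,(a+1)^{\sqrt[3]{2a}}.
\end{equation}
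This implies (\ref{main}), and shows that $\omega$ can be replaced
by any number greater than $\ln 2\approx 0.693$, but by no smaller
number than $\ln 2$.\vspace{0.1cm}

The proof in [1] brings the tuples to a standard form and derives a
recurrence in four parameters, with two cases according to the
behaviour of the corank. The recurrence is solved by counting words
in a three-letter alphabet and applying Stirling's formula.
Finiteness of the multiplicity is proved separately. The method was
extended in [3] to intersections with an effective cycle, and the
problem was taken up again in [4] under the name of the
Gabrielov--Khovanskii problem. We use no result of these papers. (The
exact rate is new as far as we know, but we have not compared it with
the full text of [4].)\vspace{0.1cm}

Our idea is as follows. Replace $r$ of the equations by generic
linear ones, and watch the multiplicity grow as $r$ decreases to 0.
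As explained in [1], the obstacle to arguing one equation at a time
is that the intermediate intersections have singularities that cannot
be described. But there is no need to describe them. By
semicontinuity it is enough to find {\it one} convenient tuple in the
given subvariety, and a dimension count provides one. In codimension
$a$ the multiplicity stays equal to 1 until $r$ falls to about
$\sqrt{a}$. After that it at most doubles at each step, until $r$
falls to $\sqrt[3]{2a}$. The remaining steps are so few that a crude
estimate suffices for them.\vspace{0.1cm}

The crude estimate uses the device of [1, Sec. 1.4--1.5]: make one
equation a product of two linear forms and restrict to a hyperplane.
We prove it from scratch, in a weak form that ignores the corank.
What we add is the doubling estimate. The polynomials in $r$
coordinates used for it are reminiscent of the linear projections in
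[5]. The intermediate multiplicities are a version of Teissier's
mixed multiplicities [6], but none of their theory is
needed.\vspace{0.1cm}

The step-by-step estimates are proved in \S1. In \S2 we deduce
(\ref{new}) and (\ref{main}) from them, and recall the lower
bound.\vspace{1cm}

{\bf \S1. The inductive estimates}\vspace{0.5cm}

In this section we define the intermediate multiplicities and compare
each of them with the next one.\vspace{0.3cm}

{\bf 1.1. Notation and elementary facts.} Let ${\cal P}_M$ be the
space of polynomials of degree at most $d$ in $z_1,\dots,z_M$ that
vanish at $o$, and let ${\cal L}_M\subset{\cal P}_M$ be the space of
linear forms. The space of $i$-tuples is ${\cal P}^i_M$, and
$\langle f\rangle$ is the linear span of the entries of a tuple $f$.
Let $({\cal O},\mathfrak{m})$ be the local ring of ${\mathbb C}^M$ at
$o$. We allow the value $\mu=\infty$, and also $M=0$, in which case
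$\mu=1$. The empty set has infinite codimension.\vspace{0.1cm}

We use two standard facts of dimension theory. First, the $M\times M$
matrices of rank at most $M-r$, where $0\leq r\leq M$, form an
irreducible variety of codimension $r^2$. Second, if $B$ is an
irreducible closed subvariety of codimension at most $a$ in an affine
space and $W$ is an affine subspace, then every irreducible component
of $B\cap W$ has dimension at least $\dim W-a$
[7, Ch. I, Proposition 7.1].\vspace{0.1cm}

About the multiplicity we need only the following well-known
properties.\vspace{0.1cm}

{\bf Lemma 1.1.} (i) {\it For every integer $m\geq 1$ the set
$\{\mu\leq m\}$ is Zariski open in ${\cal P}^M_M$.}

(ii) {\it For $h=(h_1,\dots,h_{M-1})$ and $u,v\in\mathfrak{m}$ we
have $\mu(h,uv)\leq\mu(h,u)+\mu(h,v)$.}\vspace{0.1cm}

{\bf Proof.} (i) Put $I=(f_1,\dots,f_M)$ and
$\lambda_k=\dim{\cal O}/(I+\mathfrak{m}^k)$, so that
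$0=\lambda_0\leq\lambda_1\leq\dots\leq\mu(f)$. If
$\lambda_{m+1}\leq m$, then $\lambda_k=\lambda_{k+1}$ for some
$k\leq m$. By Nakayama's lemma $\mathfrak{m}^k\subset I$, and so
$\mu(f)=\lambda_k\leq m$. Thus $\mu(f)\leq m$ is equivalent to
$\lambda_{m+1}\leq m$. This is an open condition, being a lower bound
for the rank of the linear map $(u_i)\mapsto\sum u_if_i$ from
$({\cal O}/\mathfrak{m}^{m+1})^M$ to ${\cal O}/\mathfrak{m}^{m+1}$.

(ii) For $R={\cal O}/(h)$ the sequence
$R/(v)\stackrel{u}{\longrightarrow}R/(uv)\to R/(u)\to 0$ is exact.
Q.E.D.\vspace{0.3cm}

{\bf 1.2. The intermediate multiplicities.}\vspace{0.1cm}

{\bf Definition 1.1.} For $f\in{\cal P}^M_M$ and $0\leq r\leq M$ put
$$
\mu_r(f)=\min\{\mu(g_1,\dots,g_{M-r},l_1,\dots,l_r)\ |\
g_i\in\langle f\rangle,\ l_j\in{\cal L}_M\},
$$
and for $r>M$ put $\mu_r(f)=1$. Further, put
$$
\xi_r(M,a)=\sup_B\,\min_{f\in B}\mu_r(f),
$$
where $B$ runs over the irreducible closed subvarieties of
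codimension at most $a$ in ${\cal P}^M_M$.\vspace{0.1cm}

The number $\mu_r(f)$ depends only on $\langle f\rangle$ and is
unchanged by linear changes of coordinates. Clearly $\mu_M=1$ and
$\mu_0=\mu$, so that $\xi_0(M,a)=\xi(M,a)$.

The set $\{\mu_r>m\}$ is closed. Indeed, it is the intersection of
the sets $\{f\,|\,\mu(fA,l)>m\}$ over all $M\times(M-r)$ matrices $A$
and all $l\in{\cal L}_M^r$, and these are closed by Lemma 1.1 (i).
Therefore
\begin{equation}\label{codim}
\xi_r(M,a)\leq m\quad\Longleftrightarrow\quad
\mathop{\rm codim}\{\mu_r>m\}>a.
\end{equation}
\vspace{0.1cm}

{\bf 1.3. The three estimates.}\vspace{0.1cm}

{\bf Theorem 1.} {\it Let $0\leq a\leq M$ and $r\geq 1$.}

(i) {\it If $r^2>a$, then $\xi_{r-1}(M,a)=1$.}

(ii) {\it If $r^3\geq 2a$, then $\xi_{r-1}(M,a)\leq 2\,\xi_r(M,a)$.}

(iii) {\it If $a\geq 1$, then
$\xi_{r-1}(M,a)\leq\xi_r(M,a)+\xi_{r-1}(M-1,a-1)$.}\vspace{0.1cm}

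{\bf Proof.} An $M$-tuple has multiplicity 1 exactly when its linear
parts are independent. So $\mu_{r-1}(f)>1$ exactly when the linear
parts of $f_1,\dots,f_M$ have rank at most $M-r$. This locus has
codimension $r^2$ if $r\leq M$ and is empty otherwise, which proves
(i).\vspace{0.1cm}

The proofs of (ii) and (iii) begin in the same way. By (i) we may
assume that $r^2\leq a$, so that $r\leq M$. We may also assume that
the right hand side is finite. Write it as $m+n$, where
$m=\xi_r(M,a)$, and
$$
n=m\ \mbox{ in case (ii)},\qquad
n=\xi_{r-1}(M-1,a-1)\ \mbox{ in case (iii)}.
$$
Suppose that the inequality fails. By (\ref{codim}), the closed set
$\{\mu_{r-1}>m+n\}$ has an irreducible component $B$ of codimension
at most $a$.

The group $GL_M({\mathbb C})$, acting by $f\mapsto fA$, preserves
this set. Being connected, it preserves $B$. As $B$ is closed, we
have $fA\in B$ for $f\in B$ and {\it every} $M\times M$ matrix $A$.

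By the definition of $m$, there are $f\in B$,
$g=(g_1,\dots,g_{M-r})\in\langle f\rangle^{M-r}$ and linear forms
$l_1,\dots,l_r$ with $\mu(g,l_1,\dots,l_r)\leq m$. The forms $l_j$
are independent, since fewer than $M$ equations cannot have an
isolated solution. Choosing coordinates in which $l_j=z_j$, we get
\begin{equation}\label{point}
p=(g,0,\dots,0)\in B,\qquad \mu(g,z_1,\dots,z_r)\leq m.
\end{equation}
In each case we obtain a contradiction by intersecting $B$ with a
suitable affine subspace through $p$.\vspace{0.3cm}

{\bf 1.4. Quadrics in $r$ variables: proof of} (ii). Let
$V\subset{\cal P}_M$ consist of the polynomials of degree at most 2
that involve only $z_1,\dots,z_r$. The affine subspace
$\{g\}\times V^r$ contains $p$ and has dimension
$$
r\cdot\frac{r(r+3)}{2}>\frac{r^3}{2}\geq a.
$$
Its intersection with $B$ therefore has positive dimension, and
contains a tuple $f=(g,q_1,\dots,q_r)$ in which some $q=q_j$ is not
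zero.

After a linear change of $z_1,\dots,z_r$, which does not affect
(\ref{point}), the polynomial $q$ does not vanish identically on the
$z_1$-axis. Then $q\equiv\alpha z_1+\beta z_1^2$ modulo
$(z_2,\dots,z_r)$ with $(\alpha,\beta)\neq(0,0)$. Hence $z_1^2$ lies
in the ideal $(q,z_2,\dots,z_r)$ of ${\cal O}$. By Lemma 1.1 (ii) and
(\ref{point}),
$$
\mu_{r-1}(f)\leq\mu(g,q,z_2,\dots,z_r)\leq
\mu(g,z_1^2,z_2,\dots,z_r)\leq 2m.
$$
This contradicts $f\in B$.\vspace{0.3cm}

{\bf 1.5. Reducible quadrics: proof of} (iii). Put
$D=\dim{\cal P}^{M-1}_M$. The tuples
$$
f=(f',\,z_1(c+L)),\qquad
f'=(f_1,\dots,f_{M-1})\in{\cal P}^{M-1}_M,\quad
c\in{\mathbb C},\quad L\in{\cal L}_M,
$$
form a linear subspace $W$ of dimension $D+M+1$. Let
$T\subset B\cap W$ be the open subset on which
\begin{equation}\label{open}
\mu(f_1,\dots,f_{M-r},z_1,\dots,z_r)\leq m.
\end{equation}
It contains $p$, and so
\begin{equation}\label{big}
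\dim T\geq D+M+1-a.
\end{equation}
We now bound $\dim T$ from above. Let $f\in T$.

First, $c=0$. Otherwise $c+L$ is a unit of ${\cal O}$, so in
(\ref{open}) we can replace $z_1$ by $f_M$. This gives
$\mu_{r-1}(f)\leq m$, contrary to $f\in B$.

Second, if $L\neq 0$, then the restriction of $f'$ to the hyperplane
$H=\{L=0\}\cong{\mathbb C}^{M-1}$ satisfies
\begin{equation}\label{restr}
\mu_{r-1}(f'|_H)>n.
\end{equation}
To see this, consider the two open conditions
$$
\mu(h,l,z_1)\leq m\qquad\mbox{and}\qquad\mu(h,l,L)\leq n
$$
on a point $(h,l)$ of the vector space
$\langle f'\rangle^{M-r}\times{\cal L}_M^{r-1}$. The first holds
somewhere, by (\ref{open}). If (\ref{restr}) fails, the second also
holds somewhere, because $\mu(h,l,L)=\mu(h|_H,l|_H)$. Then both hold
at a common point, and Lemma 1.1 (ii) gives
$\mu_{r-1}(f)\leq\mu(h,l,z_1L)\leq m+n$, again contrary to $f\in B$.

For a fixed $L\neq 0$, restriction to $H$ is a surjective linear map
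${\cal P}^{M-1}_M\to{\cal P}^{M-1}_{M-1}$. By (\ref{codim}) and the
choice of $n$, the tuples $f'$ satisfying (\ref{restr}) therefore
have codimension at least $a$. Since $L$ depends on $M$ parameters,
the part of $T$ where $L\neq 0$ has dimension at most $D-a+M$. The
part where $L=0$ has dimension at most $D$, and $D\leq D-a+M$ because
$a\leq M$. This contradicts (\ref{big}). Q.E.D. for Theorem
1.\vspace{1cm}

{\bf \S2. The growth of the multiplicity}\vspace{0.5cm}

In this section we iterate Theorem 1. The integer part of $x$ is
denoted by $[x]$.\vspace{0.3cm}

{\bf 2.1. An explicit bound.}\vspace{0.1cm}

{\bf Theorem 2.} {\it Let $0\leq a\leq M$, $b=[\sqrt{a}]$ and
$k=[\sqrt[3]{2a}]$. Then}
$$
\xi(M,a)\leq 2^b\binom{a+k}{k}.
$$

{\bf Proof.} Keeping $a,b,k$ fixed, we show by induction on $t+j$
that
$$
\xi_{k-j}(N,t)\leq 2^b\binom{t+j}{j}\qquad
\mbox{whenever }\ 0\leq t\leq\min(a,N),\quad 0\leq j\leq k.
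$$
For $t=0$ the left hand side is 1, by Theorem 1 (i).

Let $j=0$. By Theorem 1 (i) we have $\xi_r(N,t)=1$ for all $r\geq b$.
By Theorem 1 (ii) we have $\xi_{r-1}(N,t)\leq 2\xi_r(N,t)$ for all
$r>k$. Hence $\xi_k(N,t)\leq 2^b$.

For $t,j\geq 1$, Theorem 1 (iii) and the inductive hypothesis give
$$
\xi_{k-j}(N,t)\leq 2^b\binom{t+j-1}{j-1}+2^b\binom{t+j-1}{j}
=2^b\binom{t+j}{j}.
$$
It remains to take $(N,t,j)=(M,a,k)$. Q.E.D.\vspace{0.1cm}

Since $\binom{a+k}{k}=\prod_{j=1}^k(1+a/j)\leq(a+1)^k$, this proves
(\ref{new}).\vspace{0.1cm}

{\bf Remark 2.1.} In particular, $\xi(M,a)$ is finite for $a\leq M$,
so the generic tuple does have an isolated solution at $o$. For $d=2$
the restriction on $a$ is necessary: the tuples vanishing on some
line through $o$ have codimension $M+1$, see
[1, Sec. 3.3].\vspace{0.3cm}

{\bf 2.2. Large dimensions.}\vspace{0.1cm}

{\bf Corollary 2.1.} {\it There is an $M_0$, independent of $d$, such
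that $\xi(M)\leq e^{\omega\sqrt{M}}$ for $M\geq M_0$. In particular,
{\rm(\ref{main})} holds.}\vspace{0.1cm}

{\bf Proof.} Taking $s=\sqrt2$ in the definition of $\omega$, we get
$\omega\geq\sqrt2\ln 2>\ln 2$. By (\ref{new}),
$$
\ln\xi(M)\leq\sqrt{M}\ln 2+\sqrt[3]{2M}\,\ln(M+1),
$$
and the last term is $o(\sqrt{M})$. Q.E.D.\vspace{0.3cm}

{\bf 2.3. Sharpness of the exponent.} The lower bound below is the
known one (see [2, \S3] and [1, Example 2.3]). It is not needed for
Corollary 2.1.\vspace{0.1cm}

{\bf Example 2.1.} Let $a\leq M$ and $b=[\sqrt{a}]$. The tuples whose
linear parts have rank at most $M-b$ form an irreducible subvariety
of codimension $b^2\leq a$. After an invertible linear recombination,
$b$ of the equations in such a tuple vanish to order at least 2. The
multiplicity of an isolated solution is at least the product of the
orders of the equations [8, Corollary 12.4]. Hence
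$\xi(M,a)\geq 2^b$.\vspace{0.1cm}

Together with (\ref{new}), this gives the following.\vspace{0.1cm}

{\bf Corollary 2.2.} {\it As $a\to\infty$, uniformly in $M\geq a$ and
$d\geq 2$,}
$$
\log_2\xi(M,a)=\sqrt{a}+O(a^{1/3}\ln a).
$$

The improvement over [1] is asymptotic. For moderate $a$ the binomial
factor in Theorem 2 is large, and the explicit estimates of [1, \S2]
can be better. We do not know the true order of
$\xi(M,a)/2^{\sqrt{a}}$.\vspace{1cm}

{\bf References}\vspace{0.3cm}

{\small

\noindent 1. Pukhlikov A.V., On the multiplicity of solutions of a
system of algebraic equations, Proc. Steklov Inst. Math. {\bf 276}
(2012), 234--249; arXiv:1205.1995.\vspace{0.1cm}

\noindent 2. Pukhlikov A.V., Birationally rigid varieties with a
pencil of Fano double covers. II, Sbornik: Mathematics {\bf 195}
(2004), no. 11, 1665--1702.\vspace{0.1cm}

\noindent 3. Pukhlikov A.V., Birationally rigid complete
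intersections of quadrics and cubics, arXiv:1205.1998.\vspace{0.1cm}

\noindent 4. Pukhlikov A.V., The Gabrielov--Khovanskii problem for
polynomials, Arnold Math. J. {\bf 2} (2016), no. 1,
29--68.\vspace{0.1cm}

\noindent 5. Pukhlikov A.V., Birational automorphisms of Fano
hypersurfaces, Invent. Math. {\bf 134} (1998),
401--426.\vspace{0.1cm}

\noindent 6. Teissier B., Cycles \'evanescents, sections planes et
conditions de Whitney, Ast\'erisque {\bf 7--8} (1973),
285--362.\vspace{0.1cm}

\noindent 7. Hartshorne R., Algebraic Geometry, Springer-Verlag,
1977.\vspace{0.1cm}

\noindent 8. Fulton W., Intersection Theory, Springer-Verlag, 1984.

}

\end{document}
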